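# A short proof that the covariant Gromov–Hausdorff propinquity is a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that the covariant propinquity between two Lipschitz dynamical systems vanishes if and only if there is an equivariant full quantum isometry between them. We give a direct proof of about one page, under weaker hypotheses. It does not use the corresponding theorem for the ordinary propinquity. We also verify the other metric axioms, so the result is self-contained.

## 1. Known results and what is new

**The known proof.** The main theorem of Latrémolière's paper [1] says that the covariant propinquity is a metric up to equivariant full quantum isometry. Its substance is that distance zero implies isomorphism. Non-covariant predecessors are due to Rieffel [7] and Latrémolière [2, 3].

The simplest proof I know is the original one. I could not search the literature, but the later work I recall, such as [5], builds on the same method. That proof has three stages.

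1. It imports the distance-zero theorem for the ordinary propinquity ([2, Theorem 5.13], [3, Theorem 4.16]), together with the construction that proves it. There, set-valued approximate morphisms called *target sets* are shown to converge to singletons along diagonal subsequences. The limit is then shown to be linear, multiplicative and invertible.
2. It constructs the monoid isomorphism from approximate isometry, multiplicativity and invertibility estimates, two more diagonal extractions, and extension from dense submonoids.
3. It proves equivariance by comparing three sequences chosen from target sets. This requires a local bound on the Lipschitz constants of the action.

**What is new.** We take the limit of all the data along one ultrafilter. The estimate defining the reach then becomes an exact identity
$$\varphi\circ\alpha^g\circ p=\psi\circ\beta^{\sigma(g)}\circ q,$$
where $p$ and $q$ are \*-homomorphisms with a common domain. At $g=e$, this identity shows that $p(d)\mapsto q(d)$ defines an isomorphism. For general $g$, it shows that this isomorphism is equivariant.

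Thus one argument replaces stages 1 and 3, while stage 2 shrinks to a few lines. No target sets or diagonal extractions occur. We use only the Arzelà–Ascoli theorem, a free ultrafilter, and textbook facts about C\*-algebras.

The proof also gives more than [1]:

- The actions need not be Lipschitz.
- The extents of the tunnels need only be bounded, rather than tend to zero.

**Credit.** The definitions, and the gluing argument in Section 4, are Latrémolière's [1, 4]. The compactness fact (F1) below is Rieffel's [6]. Ultralimits of metric spaces go back to van den Dries and Wilkie [9]. Ultraproducts built from sequences with bounded Lipschitz seminorms were used by Guido and Isola [8] to study completeness. No result from these papers is assumed.

## 2. Definitions and statement

We write $A_{sa}$ for the self-adjoint part of a unital C\*-algebra $A$, and $S(A)$ for its state space. Composition of maps is written by juxtaposition.

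Fix a function $F:[0,\infty)^4\to[0,\infty)$, nondecreasing in each variable, with $F(x,y,l,m)\ge xm+yl$.

A **quantum compact metric space** $(A,L)$ is a unital C\*-algebra with a seminorm $L:A_{sa}\to[0,\infty]$ satisfying the following.

- **(Q1)** The space $\operatorname{dom}L=\{L<\infty\}$ is dense in $A_{sa}$, the sets $\{L\le c\}$ are norm closed, and $\{L=0\}=\mathbb R1$.
- **(Q2)** The formula $\mathrm{mk}_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\}$ metrizes the weak\* topology of $S(A)$.
- **(Q3)** For $a,b\in\operatorname{dom}L$, both $\operatorname{Re}(ab)=\frac{ab+ba}{2}$ and $\operatorname{Im}(ab)=\frac{ab-ba}{2i}$ have seminorm at most $F(\|a\|,\|b\|,L(a),L(b))$.

A **quantum isometry** $\pi:(D,L)\to(A,L_A)$ is a surjective \*-homomorphism for which $L_A$ is the quotient seminorm:
$$L_A(a)=\inf\{L(d):d\in D_{sa},\ \pi(d)=a\}\qquad(a\in A_{sa}).$$

A **proper monoid** $(G,\delta_G)$ is a monoid with a left invariant metric for which multiplication is continuous and closed balls are compact. We write $G[r]$ for the closed ball of radius $r$ about the identity $e$.

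A **system** $\mathbf A=(A,L_A,G,\delta_G,\alpha)$ consists of a quantum compact metric space, a proper monoid, and an action $\alpha$ of $G$ on $A$ by unital positive linear maps, with each map $g\mapsto\alpha^g(a)$ norm continuous. In particular $\alpha^e=\mathrm{id}$. The *Lipschitz dynamical systems* of [1] are the systems for which the Lipschitz constant of $\alpha^g$ is locally bounded in $g$. We do not assume this.

Let $\mathbf B=(B,L_B,H,\delta_H,\beta)$ be another system. An **isomorphism**, or *equivariant full quantum isometry*, consists of a \*-isomorphism $\Phi:A\to B$ and an isometric monoid isomorphism $\sigma:G\to H$ such that
$$L_B\Phi=L_A\ \text{ on }A_{sa},\qquad \Phi\alpha^g=\beta^{\sigma(g)}\Phi\quad(g\in G).$$

For $\varepsilon>0$, an **$\varepsilon$-tunnel** $\tau=(D,L,\pi,\rho,\sigma,\kappa)$ from $\mathbf A$ to $\mathbf B$ consists of:

- a quantum compact metric space $(D,L)$, with quantum isometries $\pi$ onto $(A,L_A)$ and $\rho$ onto $(B,L_B)$;
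- identity-preserving maps $\sigma$ into $H$ and $\kappa$ into $G$, defined at least on $G[1/\varepsilon]$ and $H[1/\varepsilon]$ respectively.

These maps must satisfy
$$\bigl|\delta_H(\sigma(g)\sigma(g'),h)-\delta_G(gg',\kappa(h))\bigr|\le\varepsilon\qquad(g,g'\in G[1/\varepsilon],\ h\in H[1/\varepsilon]),\tag{1}$$
and the same condition must hold for the **reverse** $\tau^{-1}=(D,L,\rho,\pi,\kappa,\sigma)$.

The **extent** $\chi(\tau)$ is the least $c$ such that every state of $D$ lies within $\mathrm{mk}_L$-distance $c$ of some $\varphi\pi$ with $\varphi\in S(A)$, and within distance $c$ of some $\psi\rho$ with $\psi\in S(B)$. A least such $c$ exists by compactness.

The **reach** $r_\varepsilon(\tau)$ is the larger of
$$\sup_{\varphi\in S(A)}\ \inf_{\psi\in S(B)}\ \sup_{g\in G[1/\varepsilon]}\mathrm{mk}_L\bigl(\varphi\alpha^g\pi,\ \psi\beta^{\sigma(g)}\rho\bigr)\tag{2}$$
and the same quantity for $\tau^{-1}$. The **magnitude** is $m_\varepsilon(\tau)=\max\{\chi(\tau),r_\varepsilon(\tau)\}$. If $\varepsilon'\ge\varepsilon$, then $\tau$ is also an $\varepsilon'$-tunnel, and $m_{\varepsilon'}(\tau)\le m_\varepsilon(\tau)$.

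Let $\tau_i=(D_i,L_i,\pi_i,\rho_i,\sigma_i,\kappa_i)$, for $i=1,2$, be tunnels such that $\tau_2$ starts where $\tau_1$ ends. For $t>0$, their **composite** is
$$\tau_1\circ_t\tau_2=(D_1\oplus D_2,\ L,\ \pi_1\mathrm{pr}_1,\ \rho_2\mathrm{pr}_2,\ \sigma_2\sigma_1,\ \kappa_1\kappa_2),$$
where
$$L(d_1,d_2)=\max\bigl\{L_1(d_1),\ L_2(d_2),\ t^{-1}\|\rho_1(d_1)-\pi_2(d_2)\|\bigr\}.$$

Let $\mathcal X$ be a class of systems. Let $\mathcal T$ be a class of tunnels between its members with the following properties.

- **(T1)** It contains $(A,L_A,\mathrm{id},\Phi,\sigma,\sigma^{-1})$ for every isomorphism $(\Phi,\sigma)$ between members of $\mathcal X$.
- **(T2)** It is closed under reversal.
- **(T3)** If $\tau_1,\tau_2\in\mathcal T$ are consecutive $\frac1{\sqrt2}$-tunnels, then $\tau_1\circ_t\tau_2\in\mathcal T$ for arbitrarily small $t>0$.

Every *appropriate class* in the sense of [1] has these properties by definition. The **covariant propinquity** $\Lambda_{\mathcal T}(\mathbf A,\mathbf B)$ is the minimum of $1/\sqrt2$ and
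$$\inf\{\varepsilon>0:\ \mathcal T\text{ contains an $\varepsilon$-tunnel $\tau$ from $\mathbf A$ to $\mathbf B$ with }m_\varepsilon(\tau)\le\varepsilon\}.$$

> **Theorem.** Let $\mathcal X$ and $\mathcal T$ be as above.
>
> **(a)** For $\mathbf A,\mathbf B\in\mathcal X$, we have $\Lambda_{\mathcal T}(\mathbf A,\mathbf B)=0$ if and only if $\mathbf A$ and $\mathbf B$ are isomorphic.
>
> **(b)** $\Lambda_{\mathcal T}$ is symmetric and satisfies the triangle inequality. Moreover, the class of all tunnels between members of $\mathcal X$ satisfies (T1)–(T3).

## 3. Distance zero

By scaling, the definition of $\mathrm{mk}_L$ gives
$$|\mu(a)-\nu(a)|\le L(a)\,\mathrm{mk}_L(\mu,\nu)\qquad(a\in\operatorname{dom}L).\tag{3}$$
We need three elementary facts.

**(F1)** *In a quantum compact metric space, the set $\{a\in A_{sa}:\|a\|\le c,\ L(a)\le c\}$ is norm compact.* Indeed, evaluation embeds $A_{sa}$ isometrically in $C(S(A))$. The set is bounded, equicontinuous by (3) and (Q2), and closed by (Q1). So Arzelà–Ascoli applies.

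**(F2)** *In a tunnel, $\|d\|\le\|\pi(d)\|+\chi(\tau)L(d)$ for $d\in\operatorname{dom}L$.* This follows from $\|d\|=\sup_{\mu\in S(D)}|\mu(d)|$, the definition of the extent, and (3).

**(F3)** *In an $\varepsilon$-tunnel, $\delta_H(\sigma(g),e)\le\delta_G(g,e)+\varepsilon$ for $g\in G[1/\varepsilon]$.* Take $g'=e$ and $h=e$ in (1).

> **Proposition.** Let $\varepsilon_n\to0$, and let $\tau_n=(D_n,L_n,\pi_n,\rho_n,\sigma_n,\kappa_n)$ be $\varepsilon_n$-tunnels from $\mathbf A$ to $\mathbf B$. If $r_{\varepsilon_n}(\tau_n)\le\varepsilon_n$ for all $n$ and $\sup_n\chi(\tau_n)<\infty$, then $\mathbf A$ and $\mathbf B$ are isomorphic.

**Proof.** Fix a free ultrafilter $\omega$ on $\mathbb N$. Any sequence in a compact Hausdorff space, even one defined only for large $n$, has a limit along $\omega$. These limits extend ordinary limits and commute with continuous operations. Below, "by symmetry" means by reversing all the tunnels and keeping the same $\omega$.

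**Step 1: the monoids.** By (F3) and properness, the limits
$$\sigma(g)=\lim_\omega\sigma_n(g),\qquad\kappa(h)=\lim_\omega\kappa_n(h)$$
exist for all $g\in G$ and $h\in H$, and $\sigma(e)=e$. In the limit, (1) becomes
$$\delta_H(\sigma(g)\sigma(g'),h)=\delta_G(gg',\kappa(h))\qquad(g,g'\in G,\ h\in H).\tag{4}$$
Taking $g'=e$ gives $\delta_H(\sigma(g),h)=\delta_G(g,\kappa(h))$. Hence $h=\sigma(g)$ if and only if $g=\kappa(h)$. So $\kappa=\sigma^{-1}$, and the same equality shows that $\sigma$ is an isometry. Taking $h=\sigma(gg')$ in (4) gives $\sigma(g)\sigma(g')=\sigma(gg')$. Thus $\sigma$ is an isometric monoid isomorphism.

**Step 2: two homomorphisms.** Let $E_0$ be the real vector space of sequences $d=(d_n)$ with $d_n\in(D_n)_{sa}$ and
$$\sup_n\bigl(\|d_n\|+L_n(d_n)\bigr)<\infty.$$
By (Q3) and the monotonicity of $F$, the real and imaginary parts of a product of two elements of $E_0$ lie in $E_0$. So $E=E_0+iE_0$ is a unital \*-algebra.

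Quantum isometries increase neither norms nor seminorms. By (F1), the norm limits
$$p(d)=\lim_\omega\pi_n(d_n)\in A,\qquad q(d)=\lim_\omega\rho_n(d_n)\in B$$
therefore exist for $d\in E_0$, and hence for $d\in E$. As pointwise limits of unital \*-homomorphisms, $p$ and $q$ are unital \*-homomorphisms.

Given $a\in\operatorname{dom}L_A$, choose self-adjoint $d_n$ with $\pi_n(d_n)=a$ and $L_n(d_n)\le L_A(a)+\varepsilon_n$. By (F2) and the bound on the extents, $d\in E_0$. Since the sets $\{L_B\le c\}$ are closed,
$$p(d)=a\qquad\text{and}\qquad L_B(q(d))\le L_A(a).\tag{5}$$
In particular $p$ has dense range. By symmetry, so does $q$.

**Step 3: the limit of the reach estimate.** We claim that for each $\varphi\in S(A)$ there is $\psi\in S(B)$ with
$$\varphi\,\alpha^g\,p=\psi\,\beta^{\sigma(g)}\,q\qquad\text{for all }g\in G.\tag{6}$$
By (2), choose $\psi_n\in S(B)$ such that
$$\mathrm{mk}_{L_n}\bigl(\varphi\alpha^g\pi_n,\ \psi_n\beta^{\sigma_n(g)}\rho_n\bigr)\le2\varepsilon_n\qquad\text{for all }g\in G[1/\varepsilon_n].$$
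Let $\psi=\lim_\omega\psi_n$ in the weak\* topology.

Fix $g\in G$ and $d\in E_0$. Put $b=\beta^{\sigma(g)}q(d)$ and, for large $n$, $b_n=\beta^{\sigma_n(g)}\rho_n(d_n)$. Unital positive maps are contractive on self-adjoint elements, so
$$\|b_n-b\|\le\|\rho_n(d_n)-q(d)\|+\|\beta^{\sigma_n(g)}q(d)-\beta^{\sigma(g)}q(d)\|.$$
This tends to $0$ along $\omega$, by continuity of the action. Also, (3) gives
$$|\varphi\alpha^g\pi_n(d_n)-\psi_n(b_n)|\le2\varepsilon_nL_n(d_n)\longrightarrow0.$$
Therefore
$$\varphi\alpha^gp(d)=\lim_\omega\psi_n(b_n)=\lim_\omega\psi_n(b)=\psi(b).$$
By linearity, this proves (6).

**Step 4: the isomorphism.** For $d\in E$, evaluate (6) at $d^*d$ with $g=e$:
$$\varphi\bigl(p(d)^*p(d)\bigr)=\psi\bigl(q(d)^*q(d)\bigr)\le\|q(d)\|^2.$$
The supremum over $\varphi$ gives $\|p(d)\|\le\|q(d)\|$, and by symmetry equality holds. So $p(d)\mapsto q(d)$ is a well-defined isometric \*-isomorphism between dense \*-subalgebras. It extends to a \*-isomorphism $\Phi:A\to B$ with $\Phi p=q$.

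By (5), $L_B\Phi\le L_A$. By symmetry, $L_A\Phi^{-1}\le L_B$. Hence $L_B\Phi=L_A$.

Finally, since $p$ has dense range, (6) says that $\varphi\alpha^g=\psi\beta^{\sigma(g)}\Phi$ for all $g$. The case $g=e$ gives $\psi=\varphi\Phi^{-1}$. Thus
$$\varphi\,\alpha^g=\varphi\,\Phi^{-1}\beta^{\sigma(g)}\Phi\qquad(\varphi\in S(A),\ g\in G).$$
States separate the points of $A$, so $\Phi\alpha^g=\beta^{\sigma(g)}\Phi$. ∎

**Proof of Theorem (a).** If $\Lambda_{\mathcal T}(\mathbf A,\mathbf B)=0$, there are $\varepsilon_n$-tunnels of magnitude at most $\varepsilon_n$ with $\varepsilon_n\to0$, and the Proposition applies.

Conversely, let $(\Phi,\sigma)$ be an isomorphism. The tunnel in (T1) is an $\varepsilon$-tunnel for every $\varepsilon>0$. Pairing each $\varphi\in S(A)$ with $\varphi\Phi^{-1}\in S(B)$ shows that its extent and reach vanish. ∎

## 4. The other metric axioms

This section follows the gluing argument of [1, 4]. It includes the verifications that [1] imports from [4].

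> **Lemma.** Let $\tau_1$ be an $\varepsilon_1$-tunnel from $\mathbf A$ to $\mathbf B$, and let $\tau_2$ be an $\varepsilon_2$-tunnel from $\mathbf B$ to $\mathbf C=(C,L_C,K,\delta_K,\gamma)$, where $\varepsilon_1,\varepsilon_2\le1/\sqrt2$. Put $\varepsilon=\varepsilon_1+\varepsilon_2$. For every $t>0$, the composite $\tau=\tau_1\circ_t\tau_2$ is an $\varepsilon$-tunnel, and
> $$m_\varepsilon(\tau)\le m_{\varepsilon_1}(\tau_1)+m_{\varepsilon_2}(\tau_2)+t.$$

**Proof.** The situation is symmetric under reversal, so we check each two-sided condition in one direction only. Write $D=D_1\oplus D_2$.

*The monoid maps.* Since $\varepsilon\varepsilon_2\le1$, we have
$$\frac1{\varepsilon_2}-\frac1\varepsilon=\frac{\varepsilon_1}{\varepsilon\varepsilon_2}\ge\varepsilon_1.$$
By (F3), $\sigma_1$ maps $G[1/\varepsilon]$ into $H[1/\varepsilon_2]$. Likewise $\kappa_2$ maps $K[1/\varepsilon]$ into $H[1/\varepsilon_1]$. For $g,g'\in G[1/\varepsilon]$ and $k\in K[1/\varepsilon]$, the number $\delta_H(\sigma_1(g)\sigma_1(g'),\kappa_2(k))$ is therefore within $\varepsilon_1$ of $\delta_G(gg',\kappa_1\kappa_2(k))$, and within $\varepsilon_2$ of $\delta_K(\sigma_2\sigma_1(g)\,\sigma_2\sigma_1(g'),k)$. This proves (1).

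*Axioms (Q1) and (Q3).* The seminorm $N(d_1,d_2)=t^{-1}\|\rho_1(d_1)-\pi_2(d_2)\|$ is continuous on $D$, and it vanishes on a pair of scalars exactly when they are equal. This gives (Q1). Since $\rho_1$ and $\pi_2$ are \*-homomorphisms,
$$N(xy)\le\|x\|N(y)+N(x)\|y\|.$$
Together with (Q3) for $L_1,L_2$ and the two properties of $F$, this gives (Q3) for $L$.

*Axiom (Q2).* Regard $S(D_1)$ and $S(D_2)$ as subsets of $S(D)$. The definition of $L$ gives
$$\mathrm{mk}_L\le\mathrm{mk}_{L_i}\ \text{ on }S(D_i),\qquad\mathrm{mk}_L(\psi\rho_1,\psi\pi_2)\le t\quad(\psi\in S(B)).\tag{7}$$
In particular, $\mathrm{mk}_L(\mu_1,\mu_2)<\infty$ for $\mu_i\in S(D_i)$.

The map $J(s,\mu_1,\mu_2)=s\mu_1+(1-s)\mu_2$ sends the compact space $[0,1]\times S(D_1)\times S(D_2)$ onto $S(D)$. It satisfies
$$\mathrm{mk}_L\bigl(J(s,\mu_1,\mu_2),J(s',\mu_1',\mu_2')\bigr)\le|s-s'|\,\mathrm{mk}_L(\mu_1,\mu_2)+\sum_{i=1}^2\mathrm{mk}_{L_i}(\mu_i,\mu_i').$$
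So $\mathrm{mk}_L$ is finite, $J$ is continuous, and $(S(D),\mathrm{mk}_L)$ is compact. By (3) and the density of $\operatorname{dom}L$, the identity map from this space to $S(D)$ with the weak\* topology is continuous. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, so (Q2) holds.

*The quantum isometries.* Given $d_1\in\operatorname{dom}L_1$ and $\eta>0$, choose a self-adjoint $d_2$ with $\pi_2(d_2)=\rho_1(d_1)$ and
$$L_2(d_2)\le L_B(\rho_1(d_1))+\eta\le L_1(d_1)+\eta.$$
Then $L(d_1,d_2)\le L_1(d_1)+\eta$. Since also $L\ge L_1\mathrm{pr}_1$, the map $\mathrm{pr}_1$ is a quantum isometry. Hence so is $\pi_1\mathrm{pr}_1$.

*The extent.* Put $Z=\{\varphi\pi_1:\varphi\in S(A)\}\subseteq S(D)$. By (7), every state in $S(D_1)$ is within $\chi(\tau_1)$ of $Z$. Every state in $S(D_2)$ is within $\chi(\tau_2)$ of some $\psi\pi_2$, which is within $t$ of $\psi\rho_1\in S(D_1)$. The distance to the convex set $Z$ is a convex function, and $S(D)$ is the convex hull of $S(D_1)\cup S(D_2)$. Hence
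$$\chi(\tau)\le\chi(\tau_1)+\chi(\tau_2)+t.$$

*The reach.* Let $\varphi\in S(A)$ and $\eta>0$. Choose $\psi\in S(B)$ attaining the infimum in (2) for $\tau_1$ and $\varphi$ to within $\eta$. Choose $\theta\in S(C)$ in the same way for $\tau_2$ and $\psi$. For $g\in G[1/\varepsilon]$, put $h=\sigma_1(g)\in H[1/\varepsilon_2]$. By (7), the successive distances between the states
$$\varphi\alpha^g\pi_1,\qquad\psi\beta^h\rho_1,\qquad\psi\beta^h\pi_2,\qquad\theta\gamma^{\sigma_2(h)}\rho_2$$
are at most $r_{\varepsilon_1}(\tau_1)+\eta$, then $t$, then $r_{\varepsilon_2}(\tau_2)+\eta$. Since $\eta$ is arbitrary,
$$r_\varepsilon(\tau)\le r_{\varepsilon_1}(\tau_1)+r_{\varepsilon_2}(\tau_2)+t.\qquad∎$$

**Proof of Theorem (b).** Symmetry follows from (T2).

The triangle inequality is trivial if $\Lambda_{\mathcal T}(\mathbf A,\mathbf B)$ or $\Lambda_{\mathcal T}(\mathbf B,\mathbf C)$ equals $1/\sqrt2$. Otherwise, choose $\varepsilon_1,\varepsilon_2<1/\sqrt2$ arbitrarily close to these two distances, with corresponding $\varepsilon_i$-tunnels $\tau_i\in\mathcal T$ of magnitude at most $\varepsilon_i$. By (T3) and the Lemma, for arbitrarily small $t$ the class $\mathcal T$ contains an $(\varepsilon_1+\varepsilon_2+t)$-tunnel from $\mathbf A$ to $\mathbf C$ of magnitude at most $\varepsilon_1+\varepsilon_2+t$. Hence
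$$\Lambda_{\mathcal T}(\mathbf A,\mathbf C)\le\Lambda_{\mathcal T}(\mathbf A,\mathbf B)+\Lambda_{\mathcal T}(\mathbf B,\mathbf C).$$

The class of all tunnels satisfies (T1) and (T2) directly from the definitions, and (T3) by the Lemma. ∎

Taking $\mathcal X$ to be any class of Lipschitz dynamical $F$-systems and $\mathcal T$ any appropriate class gives the main theorem of [1] and its metric corollary in full. The application to fuzzy tori in [1] is a separate result and is not treated here.

## References

The bibliographic details are from memory. The references are cited for credit and comparison only.

1. F. Latrémolière, *The covariant Gromov–Hausdorff propinquity*, arXiv preprint, May 2018; Studia Math. 251 (2020).
2. F. Latrémolière, *The quantum Gromov–Hausdorff propinquity*, Trans. Amer. Math. Soc. 368 (2016).
3. F. Latrémolière, *The dual Gromov–Hausdorff propinquity*, J. Math. Pures Appl. 103 (2015).
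4. F. Latrémolière, *The triangle inequality and the dual Gromov–Hausdorff propinquity*, Indiana Univ. Math. J. 66 (2017).
5. F. Latrémolière, *The Gromov–Hausdorff propinquity for metric spectral triples*, Adv. Math. 404 (2022).
6. M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).
7. M. A. Rieffel, *Gromov–Hausdorff distance for quantum metric spaces*, Mem. Amer. Math. Soc. 168 (2004).
8. D. Guido and T. Isola, *The problem of completeness for Gromov–Hausdorff metrics on C\*-algebras*, J. Funct. Anal. 233 (2006).
9. L. van den Dries and A. J. Wilkie, *Gromov's theorem on groups of polynomial growth and elementary logic*, J. Algebra 89 (1984).
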